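\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Multi-dimensional scalar balance laws\\ with arbitrary bounded flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
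We construct entropy weak solutions of scalar balance laws whose flux is an arbitrary locally bounded measurable function of the unknown, composed with a change of variable that is only measurable in $x$. The solutions are unique for periodic problems, and for integrable data under the usual smallness condition on the flux at zero. Earlier theories require the flux to have one-sided limits. We work with a class of convex set-valued fluxes and prove that it is complete: on the torus, its semigroups are exactly the limits of Kru\v zkov semigroups. The class contains singular diffusions. In particular, the total variation flow is a limit of first order conservation laws with smooth fluxes, and it is the evolution generated by a generic measurable flux with values in the unit ball.
\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{align}
u_t+\dv\Phi(x,u)\ni f(t,x,u)&\quad\text{in }\Pi:=\R_+\times\R^N,\label{eq}\\
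u(0,\cdot)=u_0&\quad\text{in }\R^N.\label{ic}
\end{align}
The flux is a composition $\Phi(x,u)=A(\theta(x,u))$, where $\theta(x,\cdot)$ is the possibly multi-valued inverse of a function $\eta(x,\cdot)$. Our aim is to find out how irregular the dependence on the unknown can be. The assumptions are as follows.
\begin{enumerate}
\item[(H1)] The sets $A(k)\subset\R^N$, $k\in\R$, are nonempty, compact, convex, and bounded locally uniformly in $k$. Their support functions $h(k,e):=\max_{\xi\in A(k)}\xi\cdot e$ satisfy
\begin{equation}\label{darboux}
h(k,e)=\limsup_{l\uparrow k}h(l,e)=\limsup_{l\downarrow k}h(l,e)\qquad\text{for all }k\in\R,\ e\in\R^N.
\end{equation}
\item[(H2)] $\eta:\R^N\times\R\to\R$ is measurable in $x$, continuous and nondecreasing in $k$, $\eta(x,0)=0$, and $\eta(\cdot,k)\in L^\infty(\R^N)$ for every $k$.
\item[(H3)] There are $R_\infty>0$ and $p\in(1,\infty)$ with $p(N-1)\le N$ such that for every $R$ there is $C$ with
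\[
|\xi|^p\le C|\eta(x,k)|\qquad\text{for }|x|>R_\infty,\ |k|\le R,\ \xi\in A(k).
\]
\item[(H4)] $f$ is measurable in $(t,x)$, continuous and nonincreasing in $u$, $f(t,x,0)=0$, and $f(\cdot,\cdot,u)\in L^1_{loc}(\overline\Pi)$ for every $u$.
\end{enumerate}
Hypothesis (H3) is used only for uniqueness of integrable solutions. Initial data are always measurable and satisfy, for some $R$,
\begin{equation}\label{data}
\eta(x,-R)\le u_0(x)\le\eta(x,R)\qquad\text{a.e.}
\end{equation}

We call a map satisfying (H1) a \emph{Darboux flux}, because \eqref{darboux} is Young's criterion for the upper semicontinuous function $h(\cdot,e)$ to have the intermediate value property, see \cite{Bruckner}. Continuous functions are Darboux fluxes, and so are constant maps $A\equiv K$ with $K$ compact and convex. A \emph{parametrized flux} is a pair $(b,A)$, where $A$ is a Darboux flux and $b:\R\to\R$ is continuous, nondecreasing and onto, with $b(0)=0$.

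\begin{remark}\label{meas}
Every $a\in L^\infty_{loc}(\R;\R^N)$ fits into this setting. Let $a^\pm(v)$ be the compact convex sets with support functions
\begin{equation}\label{hpm}
h^\pm(v,e):=\lim_{\delta\downarrow0}\ \esssup_{0<\pm(w-v)<\delta}a(w)\cdot e .
\end{equation}
Proposition~\ref{canon} shows that $a^-(v)\ne a^+(v)$ for at most countably many $v$, and that linear interpolation at these levels gives a parametrized flux with
\[
\bigcup_{b(k)=v}A(k)=\conv\big(a^-(v)\cup a^+(v)\big).
\]
The right-hand side is Filippov's regularization of $a$ \cite{Filippov}. The flux $a(\theta(x,u))$ is then described by $A$ and $\eta(x,b(k))$.
\end{remark}

Compositions $A(\theta(x,u))$ with continuous $A$ and strictly increasing single-valued $\theta$ were introduced by Panov \cite{Panov09}. He built on the adapted entropies of Baiti and Jenssen \cite{BJ} and of Audusse and Perthame \cite{AP}.

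Fluxes with jumps in $u$ were studied by Gimse \cite{Gimse}, Carrillo \cite{Carrillo}, and Dias, Figueira and Rodrigues \cite{DFR}. Bul\'\i\v cek, Gwiazda, M\'alek and \'Swierczewska-Gwiazda \cite{BGMS} asked which properties of the flux are needed for existence and uniqueness. They treated fluxes with one-sided limits at every point, by filling the jumps with segments and passing to an equation
\begin{equation}\label{param}
b(g)_t+\dv A(g)=0
\end{equation}
with continuous $b$ and $A$. Dependence on $x$ was added in \cite{BGS13}, and discontinuous sources in \cite{BGS17}. Gwiazda, \'Swierczewska-Gwiazda, Wittbold and Zimmermann \cite{GSWZ} considered \eqref{eq} with continuous $A$ and multi-valued $\theta$, which allows a jump to be filled with any curve. Their paper is our starting point. Panov \cite{Panov22} obtained largest and smallest solutions of \eqref{param} for bounded data, and uniqueness for periodic data.

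All these results rest on a continuous parametrization of the graph of the flux, and so they exclude discontinuities of the second kind. We remove this restriction. We then show that passing to limits produces no further equations.

We write $r^\pm=\max(\pm r,0)$, $\T^N=\R^N/\Z^N$, and $\chi_E$ for the indicator of $E$. By $\omega_r$ we denote a nonnegative even mollifier of radius $r$. Unless stated otherwise, a test function is a nonnegative $\psi\in\D(\R\times\R^N)$.

\begin{definition}\label{weak}
A function $u$ is an \emph{entropy weak solution} of \eqref{eq}--\eqref{ic} if there are $g\in L^\infty(\Pi)$ and $z\in L^\infty(\Pi;\R^N)$ with $u=\eta(x,g)$ and $z\in A(g)$ a.e., such that
\begin{multline}\label{ent}
\int_\Pi\Big\{(u-\eta(x,k))^\pm\psi_t\pm\chi_{\{\pm(g-k)>0\}}\big((z-\xi)\cdot\nabla\psi+f(t,x,u)\psi\big)\Big\}\\
+\int_{\R^N}(u_0-\eta(x,k))^\pm\psi(0,\cdot)\ge0
\end{multline}
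for both signs, all test functions $\psi$, all $k\in\R$ and \emph{all} $\xi\in A(k)$.
\end{definition}

Taking $|k|$ large shows that $u_t+\dv z=f$ and $u(0)=u_0$ in the weak sense. For continuous single-valued $A$ these are the inequalities of \cite{GSWZ}. If also $\eta(x,k)=k$, they are equivalent to those of Kru\v zkov \cite{Kr}.

\begin{theorem}\label{main}
Assume (H1), (H2), (H4) and \eqref{data}.
\begin{enumerate}
\item[(i)] There are entropy weak solutions $u_\pm=\eta(x,g_\pm)$ with $|g_\pm|\le R$ such that $g_-\le g\le g_+$ for every entropy weak solution with $|g|\le R$.
\item[(ii)] Assume one of the following:
\begin{enumerate}
\item[(P)] $\eta$, $f$ and $u_0$ are $\Z^N$-periodic in $x$, and $\Omega:=\T^N$;
\item[(I)] (H3) holds, $u_0\in L^1(\R^N)$, and $\Omega:=\R^N$.
\end{enumerate}
Then the entropy weak solution $u$ is unique. If $u'$ is the solution for a second datum $u_0'$ of the same kind, then
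\begin{equation}\label{contr}
\int_\Omega(u-u')^+(t)\,dx\le\int_\Omega(u_0-u_0')^+dx\qquad\text{for a.e. }t>0.
\end{equation}
\end{enumerate}
\end{theorem}

By Remark~\ref{meas}, the theorem applies to every locally bounded measurable flux. Uniqueness refers to $u$, not to $g$ or $z$. Some condition at infinity is needed for it, even when the flux is continuous \cite{KP} or has a single jump \cite{Panov22}.

For a parametrized flux $(b,A)$ and $u_0\in L^\infty(\T^N)$, let $S^{b,A}_tu_0$ be the solution with $\eta(x,k)=b(k)$ and $f=0$. It is continuous in $t$ with values in $L^1(\T^N)$, see Section~\ref{limits}. For a continuous function $\phi$, $S^\phi:=S^{\id,\phi}$ is the Kru\v zkov semigroup of $u_t+\dv\phi(u)=0$. We write $S^n\to S$ if $S^n_tu_0\to S_tu_0$ in $C([0,T];L^1(\T^N))$ for all $T$ and all $u_0\in L^\infty(\T^N)$.

\begin{theorem}\label{closure}
The limits of sequences of Kru\v zkov semigroups are exactly the $S^{b,A}$. More precisely:
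\begin{enumerate}
\item[(i)] If $\phi_n\in C(\R;\R^N)$ are locally uniformly bounded, then $S^{\phi_n}\to S^{b,A}$ along a subsequence, for some parametrized flux $(b,A)$.
\item[(ii)] For every parametrized flux there are smooth $\phi_n$ with $S^{\phi_n}\to S^{b,A}$. In particular, $S^{b,A}$ is a semigroup.
\item[(iii)] If $\phi_n\in C(\R;\R^N)$ and $S^{\phi_n}$ converges, then $\phi_n-\phi_n(0)$ is locally uniformly bounded.
\end{enumerate}
\end{theorem}

Part (i) requires no equicontinuity and no bound on the variation of $\phi_n$. The parametrization cannot be dispensed with, since two parametrized fluxes with the same graph may generate different semigroups (Example~\ref{ex}).

The limits need not be first order equations. For a nonempty compact convex set $K$, put
\[
J_K(v):=\sup\Big\{\int_{\T^N}v\dv\zeta\,dx:\ \zeta\in C^1(\T^N;K)\Big\}.
\]
If $K$ is the unit ball, $J_K$ is the total variation. Its gradient flow in $L^2$ is the total variation flow $u_t=\dv(Du/|Du|)$, see \cite{ACM}.

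\begin{theorem}\label{tv}
\begin{enumerate}
\item[(i)] For $u_0\in L^\infty(\T^N)$, $S^{\id,K}_tu_0$ is the gradient flow of $J_K$ in $L^2(\T^N)$.
\item[(ii)] If $a$ is continuous and periodic and $K=\conv a(\R)$, then $S^{a(n\,\cdot)}\to S^{\id,K}$.
\item[(iii)] If $a\in L^\infty_{loc}(\R;\R^N)$ and $a^-=a^+$, then $S^{a*\omega_{1/n}}\to S^{\id,a^+}$.
\item[(iv)] In the space of measurable maps $\R\to K$ with the topology of $L^1_{loc}$, the maps with $a^-\equiv a^+\equiv K$ form a residual set.
\end{enumerate}
\end{theorem}

For example, the periodic entropy solutions of
\[
u_t+\partial_{x_1}\cos(nu)+\partial_{x_2}\sin(nu)=0
\]
with a fixed initial datum converge to the total variation flow. For smooth fluxes, the convergence statements in Theorems~\ref{closure}(i),(ii) and~\ref{tv}(ii),(iii) remain true if any viscosity $\eps_n\Delta u$ with $\eps_n\downarrow0$ is added (Proposition~\ref{conv}). If $a^-\ne a^+$ somewhere, we obtain convergence of $S^{a*\omega_{1/n}}$ only along subsequences, and we do not claim that the limit corresponds to linear interpolation.

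The proofs use several known tools. We double the variables for measure-valued solutions \cite{DiPerna,Szepessy,BGS13}, perturb the source monotonically as in \cite{GSWZ}, and construct extremal solutions in the spirit of \cite{ABK,Panov02,Panov22}. Three things are new. The Young measures record the level and the flux as separate variables. Condition \eqref{darboux} lets the entropy inequalities pass to the limit at every level, including levels on which the solution has a plateau. Finally, a selection principle (Lemma~\ref{select}) turns any bounded sequence of curves into a Darboux flux.

We mention some other related work. Formally, \eqref{ent} says that $z$ minimizes $\xi\cdot\nabla g$ over $\xi\in A(g)$. A ball of radius $|u|^m$ thus corresponds to diffusion in transparent media \cite{GMP}. For $N=1$, an interval $[\phi_1(u),\phi_2(u)]$ corresponds to the gradient-dependent flux of \cite{ABS,BS}. We prove such an identification only for constant $A$. For fluxes that are regular in $u$ and jump across interfaces in $x$, see \cite{AKR,Mitrovic}.

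Section~\ref{entropy} contains the contraction, comparison and stability lemmas. Theorem~\ref{main} is proved in Section~\ref{existence}, and Theorems~\ref{closure} and~\ref{tv} in Section~\ref{limits}. The appendix collects facts about parametrized fluxes.

\section{Entropy inequalities}\label{entropy}

Throughout this section (H1) and (H2) hold. Note that the graph of $A$ is closed. By a \emph{source} we mean a function $s(t,x,\lambda)$ that belongs to $L^1_{loc}(\overline\Pi;C(I))$ for every compact interval $I$. Under (H4), $f(t,x,\eta(x,\lambda))$ is a source. It is nonincreasing in $\lambda$ and vanishes at $\lambda=0$.

\subsection{Averaged contraction principle for measure-valued solutions}

Our Young measures are weakly$^*$ measurable families $\nu_{t,x}$ of probability measures on $\R\times\R^N$, with variables $(\lambda,\zeta)$. Sequences with uniformly bounded supports have weakly$^*$ convergent subsequences. The convergence is tested on integrands that are $L^1$ in $(t,x)$ with values in the continuous functions of $(\lambda,\zeta)$.

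\begin{definition}
A Young measure $\nu$ is an \emph{entropy measure-valued solution} with source $s$, datum $u_0$ and range $I$, a compact interval, if it is concentrated on $\{\lambda\in I,\ \zeta\in A(\lambda)\}$ and
\begin{multline*}
\E^\pm(k,\xi,\psi):=\int_\Pi\Big\langle(\eta(x,\lambda)-\eta(x,k))^\pm\psi_t\\
\pm\chi_{\{\pm(\lambda-k)>0\}}\big((\zeta-\xi)\cdot\nabla\psi+s(t,x,\lambda)\psi\big),\nu_{t,x}\Big\rangle
+\int_{\R^N}(u_0-\eta(x,k))^\pm\psi(0,\cdot)\ge0
\end{multline*}
for both signs, all test functions $\psi$, all $k\in\R$ and all $\xi\in A(k)$.
\end{definition}

Entropy weak solutions correspond to Dirac masses $\delta_{(g,z)}$. By \eqref{data} we can write $u_0=\eta(x,g_0)$ with the measurable function
\[
g_0(x):=\min\{k\in[-R,R]:\eta(x,k)\ge u_0(x)\}.
\]

\begin{lemma}\label{trace}
If $\nu$ is an entropy measure-valued solution and $B$ is a ball, then
\[
\lim_{\tau\downarrow0}\frac1\tau\int_0^\tau\!\!\int_B\langle|\eta(x,\lambda)-u_0(x)|,\nu_{t,x}\rangle\,dx\,dt=0 .
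\]
\end{lemma}

\begin{proof}
Add the two inequalities with $\psi=(1-t/\tau)^+\varphi(x)$, which is admissible by approximation. This gives
\[
\limsup_{\tau\downarrow0}\frac1\tau\int_0^\tau\!\!\int\langle|\eta(x,\lambda)-\eta(x,k)|,\nu_{t,x}\rangle\varphi\le\int|u_0-\eta(x,k)|\varphi .
\]
The integrands are bounded, so this extends to indicators $\varphi$ of bounded measurable sets. Hence for every simple function $k(x)$ the upper limit of the quantity in the lemma is at most $2\int_B|u_0-\eta(x,k(x))|\,dx$. Let $k(\cdot)$ converge uniformly to $g_0$.
\end{proof}

\begin{lemma}\label{kato}
Let $\nu,\sigma$ be entropy measure-valued solutions with sources $s,s'$, data $u_0,u_0'$ and ranges $I,I'$. Denote the variables of $\sigma$ by $(\mu,\xi)$, and let $M$ bound $A$ on $I\cup I'$. Assume that for some constant $\gamma\ge0$
\begin{equation}\label{gap}
s(t,x,\lambda)-s'(t,x,\mu)\le-\gamma\qquad\text{whenever }\lambda\in I,\ \mu\in I',\ \lambda>\mu .
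\end{equation}
Put $E:=\langle(\eta(x,\lambda)-\eta(x,\mu))^+,\nu\otimes\sigma\rangle$. There are bounded functions $\kappa$ and $q$ with
\begin{equation}\label{bounds}
\kappa\ge(\nu\otimes\sigma)\{\lambda>\mu\},\qquad|q|\le2M\kappa,\qquad|q|\le\langle|\zeta|,\nu\rangle+\langle|\xi|,\sigma\rangle,
\end{equation}
such that for all test functions
\begin{equation}\label{K}
\int_\Pi\big(E\psi_t+q\cdot\nabla\psi-\gamma\kappa\psi\big)+\int_{\R^N}(u_0-u_0')^+\psi(0,\cdot)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
First let $\psi$ be supported in $\{t>0\}$. For small $\delta,\eps>0$ put
\[
\rho(t,x)=\omega_\delta(t)\omega_\eps(x),\qquad\Psi(t,x,\tau,y)=\psi(t,x)\rho(t-\tau,x-y).
\]
Take the inequality $\E^+\ge0$ for $\nu$ at the point $(\mu,\xi)$ of the graph of $A$, with the test function $\Psi(\cdot,\cdot,\tau,y)$. Integrate it against $d\sigma_{\tau,y}\,d\tau\,dy$. Likewise, take $\E^-\ge0$ for $\sigma$ at $(\lambda,\zeta)$, with $\Psi(t,x,\cdot,\cdot)$, and integrate against $d\nu_{t,x}\,dt\,dx$. The sum states that the integral of
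\begin{multline*}
(\eta(x,\lambda)-\eta(x,\mu))^+\Psi_t+(\eta(y,\lambda)-\eta(y,\mu))^+\Psi_\tau\\
+\chi_{\{\lambda>\mu\}}\Big((\zeta-\xi)\cdot(\nabla_x+\nabla_y)\Psi+\big(s(t,x,\lambda)-s'(\tau,y,\mu)\big)\Psi\Big)
\end{multline*}
is nonnegative. We have $\Psi_t+\Psi_\tau=\psi_t\rho$ and $(\nabla_x+\nabla_y)\Psi=\rho\nabla\psi$. Put $\sigma^\delta:=\rho*\sigma$, with $\sigma$ extended by zero to negative times. Then \eqref{gap} gives
\begin{equation}\label{dbl}
\int_\Pi\Big\langle(\eta(x,\lambda)-\eta(x,\mu))^+\psi_t+\chi_{\{\lambda>\mu\}}\big((\zeta-\xi)\cdot\nabla\psi-\gamma\psi\big),\nu\otimes\sigma^\delta\Big\rangle\ge-r_1-r_2,
\end{equation}
where
\begin{align*}
r_1&=2\iint\|\eta(x,\cdot)-\eta(y,\cdot)\|_{C(I\cup I')}|\Psi_\tau|,\\
r_2&=\iint\|s'(t,x,\cdot)-s'(\tau,y,\cdot)\|_{C(I')}\Psi .
\end{align*}
Translations are continuous in Bochner spaces $L^1$. We can therefore choose $\eps=\eps(\delta)\le\delta$ so that
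\[
\sup_{|y|\le\eps}\int_{|x|<1/\delta}\|\eta(x+y,\cdot)-\eta(x,\cdot)\|_{C(I\cup I')}\,dx\le\delta^2 .
\]
With this choice, $r_1,r_2\to0$ as $\delta\to0$ for every $\psi$.

Since $\sigma^\delta\to\sigma$ weakly$^*$, the first term of \eqref{dbl} tends to $\int E\psi_t$. Let $\kappa$ and $q$ be weak$^*$ limits in $L^\infty$, along a sequence $\delta\to0$, of
\[
(\nu\otimes\sigma^\delta)\{\lambda>\mu\}\qquad\text{and}\qquad\langle\chi_{\{\lambda>\mu\}}(\zeta-\xi),\nu\otimes\sigma^\delta\rangle .
\]
The first bound in \eqref{bounds} follows by approximating $\chi_{\{\lambda>\mu\}}$ from below by continuous functions. The other two hold with $\sigma^\delta$ in place of $\sigma$ and are preserved under weak$^*$ limits. This proves \eqref{K} for our $\psi$. For a general test function, apply the result to $\psi\min(1,t/\tau)$, let $\tau\downarrow0$ and use Lemma~\ref{trace}.
\end{proof}

\subsection{Comparison and contraction principles}

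A strict gap between the sources gives comparison on the whole space, with no assumption at infinity.

\begin{lemma}\label{strict}
In Lemma~\ref{kato}, let $\gamma>0$ and $u_0\le u_0'$. Then for a.e.\ $(t,x)$ we have $\lambda\le\mu$ almost everywhere with respect to $\nu_{t,x}\otimes\sigma_{t,x}$.
\end{lemma}

\begin{proof}
All coefficients in \eqref{K} are bounded, so we may take $\psi=e^{-t-\alpha|x|}$ with $\alpha>0$ and $2M\alpha<\gamma$. Since $E\psi_t\le0$ and $|q\cdot\nabla\psi|\le2M\alpha\kappa\psi$, we obtain $(\gamma-2M\alpha)\int\kappa\psi\le0$. Hence $\kappa=0$.
\end{proof}

\begin{lemma}\label{L1}
Assume (H4), and let $u,u'$ be entropy weak solutions with data $u_0,u_0'$. Then \eqref{contr} holds in case (I). It holds in case (P) if $u$ and $u'$ are periodic.
\end{lemma}

\begin{proof}
Lemma~\ref{kato} applies with $\gamma=0$ and $E=(u-u')^+$. Let $\varphi\in\D(\R^N)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ on the unit ball, and put $\varphi_n(x)=\varphi(x/n)$. We use \eqref{K} with $\psi=\vartheta(t)\varphi_n(x)$.

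In case (P), divide by $\int\varphi_n$. The term containing $q$ is $O(1/n)$, and the other terms converge to integrals over $\T^N$. This gives \eqref{contr}.

In case (I), we have $A(0)=\{0\}$. Adding the inequalities \eqref{ent} for $k=0$ gives $|u|_t+\dv(\sgn(g)z)\le0$, with initial value $|u_0|$. Let $p'=p/(p-1)$. Then $p'\ge N$, so $\|\nabla\varphi_n\|_{p'}$ is bounded. For $n>R_\infty$, (H3) and Young's inequality yield
\[
|z|\,|\nabla\varphi_n^{p'}|\le C\big(|u|\varphi_n^{p'}\big)^{1/p}|\nabla\varphi_n|\le|u|\varphi_n^{p'}+C|\nabla\varphi_n|^{p'} .
\]
By Gronwall's lemma, $u\in L^\infty(0,T;L^1(\R^N))$ for every $T$. By (H3), $z\in L^p((0,T)\times\R^N)$. The same holds for the second solution, so $q\in L^p((0,T)\times\R^N)$ by \eqref{bounds}. Since $\nabla\varphi_n$ is bounded in $L^{p'}$ and supported in $\{|x|\ge n\}$, the term containing $q$ tends to zero.
\end{proof}

\subsection{Stability of the entropy inequalities}

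Let $A_n$ be Darboux fluxes with support functions $h_n$. We write $A_n\to A$ if the $A_n$ are locally uniformly bounded and, for all $k$ and $e$,
\begin{enumerate}
\item[(a)] $\limsup_n h_n(k_n,e)\le h(k,e)$ whenever $k_n\to k$;
\item[(b)] $h_n(k_n,e)\to h(k,e)$ for some sequence $k_n\to k$.
\end{enumerate}
This holds if $A_n=A$, and for locally uniformly convergent continuous functions.

\begin{lemma}\label{stab}
Let $A_n\to A$. For every compact interval $J$, let $\eta_n\to\eta$ in $L^1_{loc}(\R^N;C(J))$ and $s_n\to s$ in $L^1_{loc}(\overline\Pi;C(J))$. Let $u_{0,n}\to u_0$ in $L^1_{loc}$. Let $\nu^n$ be Young measures with uniformly bounded supports contained in the graphs of $A_n$. Suppose that the functionals formed with these data satisfy
\begin{equation}\label{approx}
\E_n^\pm(k,\xi,\psi)\ge-o(1)\qquad\text{as }n\to\infty,
\end{equation}
for each test function $\psi$, uniformly for bounded $k$ and $\xi\in A_n(k)$. Then every weak$^*$ limit point $\nu$ of $\nu^n$ is an entropy measure-valued solution with source $s$ and datum $u_0$.
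\end{lemma}

\begin{proof}
Assume that $\nu^n\to\nu$. If $\zeta\notin A(\lambda)$, then $\zeta\cdot e>h(\lambda,e)$ for some $e$. By (a), a neighbourhood of $(\lambda,\zeta)$ misses the graph of $A_n$ for large $n$. So $\nu$ is concentrated on the graph of $A$.

Fix $k$ and $\psi$. We can write
\[
\E^+(k,\xi,\psi)=L-\xi\cdot e,\qquad e:=\int_\Pi\nu_{t,x}\{\lambda>k\}\nabla\psi,
\]
where $L$ does not depend on $\xi$. We must show that $L\ge h(k,e)$. Let $J$ contain the ranges of all $\nu^n$, and put $W=|\nabla\psi|+\psi\|s(t,x,\cdot)\|_{C(J)}\in L^1(\Pi)$. Define finite measures on $\R$ by
\[
m_n(B)=\int_\Pi\nu^n_{t,x}\{\lambda\in B\}W,\qquad m(B)=\int_\Pi\nu_{t,x}\{\lambda\in B\}W .
\]
Then $m_n\to m$ weakly.

Let $0<\delta<1$. By \eqref{darboux} there is $l\in(k,k+\delta)$ with $h(l,e)>h(k,e)-\delta$. By (b) there are $l_n\to l$ and $\xi_n\in A_n(l_n)$ with $\xi_n\cdot e\to h(l,e)$. Along a subsequence, $\xi_n\to\xi'$. Choose $k'\in(k,l)$ and a continuous $\beta:\R\to[0,1]$ that vanishes on $(-\infty,k']$ and equals $1$ on $[l,\infty)$. For large $n$,
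\[
|\chi_{(l_n,\infty)}-\beta|\le\chi_{[k',k+\delta]},\qquad|\beta-\chi_{(k,\infty)}|\le\chi_{(k,k+\delta]},
\]
and $\limsup_n m_n([k',k+\delta])\le m((k,k+\delta])$.

In $\E_n^+(l_n,\xi_n,\psi)$, replace the indicator by $\beta$, let $n\to\infty$, and then replace $\beta$ by $\chi_{(k,\infty)}$. By \eqref{approx},
\[
0\le L-\xi'\cdot e+C\,m((k,k+\delta])+C\int_B\big(\eta(x,k+\delta)-\eta(x,k)\big)dx,
\]
where the constant $C$ and the ball $B$ do not depend on $\delta$. The last two terms tend to zero with $\delta$, and $\xi'\cdot e>h(k,e)-\delta$. Hence $L\ge h(k,e)$. The proof for $\E^-$ is the same, with $l\in(k-\delta,k)$.
\end{proof}

\section{Existence of entropy weak solutions}\label{existence}

\noindent\textbf{Proof of Theorem~\ref{main}(i).} We construct measure-valued solutions for a family of perturbed sources, show that they are ordered, and remove the perturbation.

\medskip\noindent\textbf{Step 1.} Let $[\alpha,\beta]\supset[-R,R]$, and let $s$ be a source with $s\ge0$ for $\lambda\le\alpha$ and $s\le0$ for $\lambda\ge\beta$. We claim that there is an entropy measure-valued solution with source $s$, datum $u_0$ and range $[\alpha,\beta]$.

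Restrict $\eta$, $s$ and $g_0$ to $x\in[-n,n)^N$ and extend them periodically in $x$. Extend $s$ by zero to $t<0$. Mollify the three functions in all variables with radius $1/n$, and add $k/n$ to the first one. Call the results $\eta_n$, $s_n$ and $g_{0,n}$. Lemma~\ref{smooth} provides smooth functions $A_n\to A$. Consider the periodic problem
\begin{equation}\label{visc}
\eta_n(x,g_n)_t+\dv A_n(g_n)=\tfrac1n\Delta g_n+s_n(t,x,g_n),\qquad g_n(0)=g_{0,n}.
\end{equation}
The coefficients are smooth and $\partial_k\eta_n\ge1/n$. The maximum principle gives the a priori bound $\alpha-\frac1n\le g_n\le\beta+\frac1n$. On this range \eqref{visc} is a uniformly parabolic quasilinear equation for $\eta_n(x,g_n)$, so it has a global smooth solution \cite[Chapter~V]{LSU}.

Multiply \eqref{visc} by $\pm\chi_{\{\pm(g_n-k)>0\}}$ and use Kato's inequality
\[
\pm\chi_{\{\pm(g_n-k)>0\}}\Delta g_n\le\Delta(g_n-k)^\pm .
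\]
For $\nu^n=\delta_{(g_n,A_n(g_n))}$ and $u_{0,n}=\eta_n(x,g_{0,n})$ we obtain
\[
\E_n^\pm(k,A_n(k),\psi)\ge-\frac1n\int_\Pi(g_n-k)^\pm\Delta\psi .
\]
Lemma~\ref{stab} now proves the claim. If $\eta$, $s$ and $u_0$ are $\Z^N$-periodic, we solve \eqref{visc} on $\T^N$, and the limit is periodic.

\medskip\noindent\textbf{Step 2.} From now on $s(t,x,\lambda)=f(t,x,\eta(x,\lambda))$. For $j\ge1$ put
\[
p_j(\lambda):=\frac1j\Big(R+\frac1j-\lambda\Big),\qquad I_j:=\Big[-R,R+\frac1j\Big].
\]
By Step 1 there is an entropy measure-valued solution $\nu^j$ with source $s+p_j$, datum $u_0$ and range $I_j$. If $\lambda\in I_{j+1}$ and $\mu<\lambda$, then
\[
(s+p_{j+1})(\lambda)-(s+p_j)(\mu)\le p_{j+1}(\lambda)-p_j(\lambda)\le-\frac1j\Big(\frac1j-\frac1{j+1}\Big).
\]
By Lemma~\ref{strict}, the first marginal of $\nu^{j+1}_{t,x}$ lies entirely to the left of that of $\nu^j_{t,x}$. Put $g^j:=\langle\lambda,\nu^j\rangle$. For $j\ge2$ we get
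\begin{equation}\label{squeeze}
g^{j+1}\le\lambda\le g^{j-1}\qquad\nu^j_{t,x}\text{-a.e.}
\end{equation}
In particular, $g^j$ decreases a.e.\ to a function $g_+$ with $|g_+|\le R$.

Let $\nu$ be any entropy measure-valued solution with source $s$, datum $u_0$ and range $[-R,R]$. For $\mu<\lambda\le R$ we have $s(\lambda)-(s+p_j)(\mu)\le-p_j(R)=-j^{-2}$. Lemma~\ref{strict} gives $\lambda\le g^j$ for every $j$, and therefore
\begin{equation}\label{upper}
\lambda\le g_+\qquad\nu_{t,x}\text{-a.e.}
\end{equation}

\medskip\noindent\textbf{Step 3.} By Lemma~\ref{stab} with $A_n=A$, a subsequence of $\nu^j$ converges to an entropy measure-valued solution $\bar\nu$ with source $s$. By \eqref{squeeze}, its first marginal is $\delta_{g_+}$. The values of $A$ are closed and convex, so $z_+:=\langle\zeta,\bar\nu\rangle\in A(g_+)$. The integrand of $\E^\pm$ is affine in $\zeta$. Hence $(g_+,z_+)$ satisfies \eqref{ent}, and $u_+=\eta(x,g_+)$ is an entropy weak solution.

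The perturbations $-\frac1j(R+\frac1j+\lambda)$, with ranges $[-R-\frac1j,R]$, give $g_-$ in the same way. Every $\nu$ as in \eqref{upper} satisfies
\begin{equation}\label{sandwich}
g_-\le\lambda\le g_+\qquad\nu_{t,x}\text{-a.e.}
\end{equation}
This applies in particular to entropy weak solutions with $|g|\le R$. In case (P), the functions $g_\pm$ and $z_\pm$ so constructed are periodic. \qed

\subsection{Uniqueness and convergence of approximations}

\noindent\textbf{Proof of Theorem~\ref{main}(ii).} Given two entropy weak solutions with the same datum, enlarge $R$ so that it bounds both functions $g$. Lemma~\ref{L1} gives $u_+=u_-$, so the two solutions coincide by part (i). In case (P) the solution is thus periodic. Lemma~\ref{L1} then gives \eqref{contr} in both cases. \qed

\begin{proposition}\label{strong}
In the setting of Theorem~\ref{main}(ii), let $\nu^n=\delta_{(g_n,z_n)}$ satisfy the hypotheses of Lemma~\ref{stab} with $s=f(t,x,\eta(x,\lambda))$. Then $\eta_n(x,g_n)\to u$ in $L^1_{loc}(\overline\Pi)$.
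\end{proposition}

\begin{proof}
Enlarge $R$ so that $|g_n|\le R$. Every limit point $\nu$ satisfies \eqref{sandwich}, so $\eta(x,\lambda)=u$ on its support. Along the corresponding subsequence, for compact $Q\subset\overline\Pi$,
\[
\int_Q|\eta_n(x,g_n)-u|\to\int_Q\langle|\eta(x,\lambda)-u|,\nu\rangle=0 .\qedhere
\]
\end{proof}

In particular, $u$ is the vanishing viscosity limit of \eqref{visc} and depends continuously on $A$, $\eta$ and $u_0$.

\section{Limits of conservation laws}\label{limits}

\subsection{A selection principle}

Helly's theorem makes a sequence of curves of uniformly bounded length converge after reparametrization. The next lemma needs no bound on the length.

\begin{lemma}\label{select}
Let $\phi_n\in C(\R;\R^N)$ be locally uniformly bounded. There are a subsequence, increasing homeomorphisms $b_n$ of $\R$ with $b_n(0)=0$, and a parametrized flux $(b,A)$ such that $b_n\to b$ locally uniformly and $\phi_n\circ b_n\to A$.
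\end{lemma}

\begin{proof}
Choose $\delta_n\in(0,1/n)$ such that $|\phi_n(v)-\phi_n(w)|\le1/n$ whenever $|v|,|w|\le n$ and $|v-w|\le\delta_n$. Let $D$ be the smallest set of real sequences that contains the constant rational sequences and is closed under the following operations.
\begin{enumerate}
\item From $(d_n)$, form $(d_n+\delta_n)$ and $(d_n-\delta_n)$.
\item From $(d_n)$ and $(d_n')$, form $(\frac12(d_n+d_n'))$.
\item From $(d_n)$, $(d_n')$, $e\in\Q^N$ and $\beta\in\Q$, form the sequences of the largest and of the smallest points of $\{v\in[d_n,d_n']:\phi_n(v)\cdot e\ge\beta\}$. If this set is empty, use $d_n$.
\end{enumerate}
The set $D$ is countable and consists of bounded sequences. Pass to a diagonal subsequence along which every $d_n$ converges and every $\sgn(d_n-d_n')$ is eventually constant.

Identify sequences that eventually agree, and order the classes by eventual inequality. This is a countable linear order without endpoints, and it is dense by operation 2. By Cantor's theorem it is isomorphic to $\Q$. So we can label representatives of the classes as $d^q$, $q\in\Q$, in an increasing way and with $d^0=0$.

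The function $b(q):=\lim_n d_n^q$ is nondecreasing on $\Q$, and its range contains $\Q$. It therefore extends to a continuous nondecreasing map of $\R$ onto $\R$. Enumerate $\Q=\{q_1=0,q_2,\dots\}$. If $i(n)\to\infty$ slowly enough, the map $q_i\mapsto d_n^{q_i}$, $i\le i(n)$, is strictly increasing. Extend it to a piecewise affine homeomorphism $b_n$. Then
\begin{equation}\label{pin}
b_n(q)=d_n^q\qquad\text{for each }q\in\Q\text{ and all large }n .
\end{equation}
By monotonicity, $b_n\to b$ locally uniformly. In particular, the functions $A_n:=\phi_n\circ b_n$ are locally uniformly bounded.

Along a further subsequence, the graphs of $A_n$ converge in the sense of Kuratowski to a closed set $\Gamma\subset\R\times\R^N$ \cite[Theorem~4.18]{RW}. This means that $\Gamma$ contains every cluster point of a sequence of points of the graphs, and that every point of $\Gamma$ is the limit of such a sequence. Put
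\[
A(k):=\conv\{\xi:(k,\xi)\in\Gamma\}.
\]
These sets are nonempty, compact and locally bounded. The function $h(\cdot,e)$ is upper semicontinuous, and (a) and (b) hold.

It remains to prove \eqref{darboux}. Since $h$ is Lipschitz in $e$ locally uniformly in $k$, it suffices to consider $e\in\Q^N$. Suppose that $\limsup_{l\downarrow k}h(l,e)<h(k,e)$. Then there are rationals $\beta$ and $q'<k<q$ with
\begin{equation}\label{drop}
h(k,e)>\beta,\qquad h(l,e)<\beta\quad\text{for all }l\in(k,q].
\end{equation}
By (b) there are $k_n\to k$ with $A_n(k_n)\cdot e>\beta$ for large $n$. Let $l_n\ge k_n$ be the largest $l\in[q',q]$ with $A_n(l)\cdot e\ge\beta$. By \eqref{pin} and operation 3, $b_n(l_n)$ eventually agrees with some $d^r_n$. By \eqref{pin} again, $l_n=r$ for large $n$. Thus $k\le r\le q$ and $A_n(r)\cdot e\ge\beta$ for large $n$. So $h(r,e)\ge\beta$, and \eqref{drop} forces $r=k$.

By operation 1, $d^k_n+\delta_n$ eventually agrees with $d_n^{r'}$ for some $r'>k$. For $l\in(k,r')$ and large $n$ we then have $0<b_n(l)-b_n(k)<\delta_n$, and so $A_n(l)\cdot e\ge\beta-|e|/n$. Hence $h(l,e)\ge\beta$ on $(k,r')$, which contradicts \eqref{drop}. The limit from the left is treated in the same way, using smallest points and $-\delta_n$.
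\end{proof}

\subsection{The closure of the Kru\v zkov semigroups}

We first record an estimate in time. Let $u=S^{b,A}_tu_0$ with $|z|\le M$, and put $\varpi(r)=\sup_{|y|\le r}\|u_0(\cdot+y)-u_0\|_1$. By \eqref{contr} and translation invariance, $\|u(t)-\omega_r*u(t)\|_1\le\varpi(r)$. Mollifying the equation gives
\begin{equation}\label{time}
\|u(t)-u(\tau)\|_1\le2\varpi(r)+CM|t-\tau|/r .
\end{equation}
So $u$ has a representative in $C([0,\infty);L^1(\T^N))$ with $u(0)=u_0$. For a smooth flux $\phi$ and $\eps>0$, the solutions of $u_t+\dv\phi(u)=\eps\Delta u$ also obey the maximum principle and the $L^1$ contraction. They satisfy \eqref{time} with the additional term $C\eps\|u_0\|_\infty|t-\tau|/r^2$.

\begin{proposition}\label{conv}
Let $(b,A)$ be a parametrized flux, let $\phi_n$ be continuous, and let $b_n$ be increasing homeomorphisms of $\R$. Assume that $b_n\to b$ locally uniformly and $\phi_n\circ b_n\to A$. Then $S^{\phi_n}\to S^{b,A}$. If the $\phi_n$ are smooth and $\eps_n\downarrow0$, the solution operators of $u_t+\dv\phi_n(u)=\eps_n\Delta u$ converge to $S^{b,A}$ as well.
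\end{proposition}

\begin{proof}
In either case the solutions satisfy $|u_n|\le\|u_0\|_\infty$. Since $b$ is onto, the functions $g_n=b_n^{-1}(u_n)$ are uniformly bounded. Put $\eta_n=b_n$, $A_n=\phi_n\circ b_n$ and $z_n=\phi_n(u_n)$. Kru\v zkov's inequalities at the level $b_n(k)$ give \eqref{approx}, with error zero or $O(\eps_n)$. Proposition~\ref{strong} yields convergence in $L^1_{loc}(\overline\Pi)$, and \eqref{time} makes it locally uniform in time.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{closure}.} Part (i) follows from Lemma~\ref{select} and Proposition~\ref{conv}.

For (ii), take smooth $A_n\to A$ from Lemma~\ref{smooth}. Put $b_n(k)=(b*\omega_{1/n})(k)+k/n$ and $\phi_n=A_n\circ b_n^{-1}$, and apply Proposition~\ref{conv}. The semigroup property passes to the limit because the $S_t^{\phi_n}$ are contractions.

To prove (iii), fix $R>0$ and a coordinate $y=x_i$. Let $u_0$ be periodic, equal to $R+1$ for $0<y<\frac12$ and to $-R-1$ for $\frac12<y<1$. Since $S^{\phi_n}_tu_0$ converges in $C([0,1];L^1)$, there is $t_0>0$ such that $\|S^{\phi_n}_tu_0-u_0\|_1\le\frac1{16}$ for all $n$ and all $t\le t_0$.

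Fix $n$, and approximate $S^{\phi_n}_tu_0$ by viscous solutions with smooth flux and smooth datum, using Proposition~\ref{conv} and the $L^1$ contraction. We obtain a smooth scalar function $\phi$, which differs from the $i$-th component of $\phi_n$ by at most $1$ on $[-R,R]$, and a smooth periodic solution of
\[
v_t+\phi(v)_y=\eps v_{yy},\qquad\|v(t)-u_0\|_1\le\tfrac18\quad\text{for }0\le t\le t_0 .
\]
Let $w$ satisfy $w_y=v$ and $w_t=\eps v_y-\phi(v)$. For $k,l\in[-R,R]$ put
\[
\overline m(t)=\max_{1/4\le y\le3/4}\big(w(t,y)-ky\big),\qquad\underline m(t)=\min_{-1/4\le y\le1/4}\big(w(t,y)-ly\big).
\]
We have $\int_{1/4}^{1/2}(v-k)\,dy\ge\frac18$ and $\int_{1/2}^{3/4}(v-k)\,dy\le-\frac18$. So the maximum is attained only at interior points. At such points $v=k$ and $v_y\le0$, hence $w_t\le-\phi(k)$. It follows that
\[
\overline m(t_0)\le\overline m(0)-t_0\phi(k),\qquad\text{and similarly}\qquad\underline m(t_0)\ge\underline m(0)-t_0\phi(l).
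\]
Also $|\overline m-\underline m|\le\|v(t)\|_1+R\le2R+2$. Therefore $t_0(\phi(k)-\phi(l))\le4R+4$. The oscillation of the $i$-th component of $\phi_n$ on $[-R,R]$ is thus at most $2+(4R+4)/t_0$, for every $n$.

Adding a constant to the flux does not change the semigroup. By (iii) and (i), every limit of Kru\v zkov semigroups is therefore of the form $S^{b,A}$. \qed

\begin{remark}
The subsequence in Lemma~\ref{select} depends only on the fluxes. Proposition~\ref{strong}, applied with $\eta_n(x,k)=\eta(x,b_n(k))$, thus extends Theorem~\ref{closure}(i) to the periodic balance laws with fluxes $\phi_n(\theta(x,u))$. The convergence holds in $L^1_{loc}$, along the same subsequence for all $\eta$, $f$ and $u_0$.
\end{remark}

\subsection{Diffusion generated by the flux}

The functional $J_K$ is nonnegative, convex, positively homogeneous, translation invariant and lower semicontinuous on $L^1(\T^N)$. In particular, $J_K(\omega_r*v)\le J_K(v)$. For smooth $v$ it equals $\int\max_{\xi\in K}(-\xi\cdot\nabla v)\,dx$. The next lemma shows that the entropy dissipated at a level $k$ controls an anisotropic perimeter of the level set.

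\begin{lemma}\label{per}
In case (P) with $f=0$, let $g$ and $z$ be periodic. Then for every $k$,
\[
\frac d{dt}\int_{\T^N}(u-\eta(x,k))^+dx+J_{A(k)}\big(\chi_{\{g(t)>k\}}\big)\le0\qquad\text{in }\D'(0,\infty).
\]
\end{lemma}

\begin{proof}
By a partition of unity, \eqref{ent} holds on $\T^N$ with periodic test functions. Let $\zeta=\sum_i\chi_{E_i}\xi_i$, where $(E_i)$ is a finite measurable partition of $\R\times\T^N$ and $\xi_i\in A(k)$. Let $\rho$ be an even mollifier in $(t,x)$, and let $0\le\vartheta\in\D(0,\infty)$.

Use \eqref{ent} with the upper sign, $\xi=\xi_i$ and $\psi=\vartheta\,(\rho*\chi_{E_i})$, and sum over $i$. Since $\sum_i\rho*\chi_{E_i}=1$, the terms containing $z$ cancel. What remains is
\[
\iint(u-\eta(x,k))^+\vartheta'\ge\iint\vartheta\chi_{\{g>k\}}\dv(\rho*\zeta)=-\iint\zeta\cdot\nabla\big(\rho*(\vartheta\chi_{\{g>k\}})\big).
\]
The supremum of the right-hand side over $\zeta$ is $\int J_{A(k)}\big(\rho*(\vartheta\chi_{\{g>k\}})\big)\,dt$. Let the radius of $\rho$ tend to zero, and use lower semicontinuity and Fatou's lemma.
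\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tv}.} (i) Let $u=S^{\id,K}_tu_0$ and $R=\|u_0\|_\infty$. By Section~\ref{existence} we may take $z$ periodic. We have
\[
\int_{-R}^R(u-k)^+dk=\tfrac12(u+R)^2,\qquad J_K(u)\le\int_{-R}^RJ_K(\chi_{\{u>k\}})\,dk .
\]
Integrating Lemma~\ref{per} in $k$ and using conservation of mass gives $\frac d{dt}\frac12\|u\|_2^2\le-J_K(u)$. For smooth $v$, the equation and $z\in K$ give
\[
\frac d{dt}\int uv=\int z\cdot\nabla v\ge-J_K(v).
\]
By mollification, the inequality between the outer terms extends to all $v\in L^2$ with $J_K(v)<\infty$. For these $v$,
\[
\frac d{dt}\,\frac12\|u-v\|_2^2\le J_K(v)-J_K(u)\qquad\text{in }\D'(0,\infty).
\]
Moreover, $u\in C([0,\infty);L^2)$ and $u(0)=u_0$. This evolution variational inequality characterizes the gradient flow of a convex lower semicontinuous functional \cite{Brezis,AGS}.

(ii) The function $a(n\,\cdot)$ takes values in $K$ and runs through all of $a(\R)$ on every interval of length $C/n$. Hence $a(n\,\cdot)\to K$, and Proposition~\ref{conv} applies with $b_n=\id$.

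(iii) By Proposition~\ref{canon}, $a^+$ is a Darboux flux. We check that $a*\omega_{1/n}\to a^+$. Condition (a) follows from \eqref{hpm}, because the kernel is nonnegative. For (b), choose Lebesgue points $v_i\to k$ of $a$ with $a(v_i)\cdot e\to h^+(k,e)$. Since $(a*\omega_{1/n})(v_i)\to a(v_i)$, we can take $k_n=v_{i(n)}$ with $i(n)\to\infty$ slowly. Now apply Proposition~\ref{conv}.

(iv) The space is completely metrizable. Let $I$ be an open interval with rational endpoints, and let $B$ be an open ball with rational centre and radius that meets $K$. Consider the maps $a$ with $|I\cap a^{-1}(B)|>0$. They form an open set, since convergence in $L^1_{loc}$ implies local convergence in measure. This set is dense, since $a$ can be changed on a small subset of $I$. Any $a$ in the intersection of these countably many sets has essential range $K$ on every interval, so $a^\pm\equiv K$. \qed

\appendix
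\section{Parametrized fluxes}

The countability argument in the next proof goes back to W.~H.~Young, see \cite{Bruckner}. The choice of $b$ follows \cite{BGMS,Panov22}.

\begin{proposition}\label{canon}
Let $a\in L^\infty_{loc}(\R;\R^N)$. The set $Z=\{v:a^-(v)\ne a^+(v)\}$ is at most countable. There is a continuous nondecreasing surjection $b$ with $b(0)=0$ whose fibre $b^{-1}(v)=[\alpha_v,\beta_v]$ is nondegenerate exactly when $v\in Z$. The formula
\[
A\big((1-\tau)\alpha_v+\tau\beta_v\big):=(1-\tau)a^-(v)+\tau a^+(v),\qquad0\le\tau\le1,
\]
defines a Darboux flux, and $\bigcup_{b(k)=v}A(k)=\conv(a^-(v)\cup a^+(v))$.
\end{proposition}

\begin{proof}
The functions $h^\pm(v,\cdot)$ are finite and sublinear, so the sets $a^\pm(v)$ are well defined. If $v\in Z$, there are rational $e$ and $\beta$ with $h^+(v,e)<\beta<h^-(v,e)$, or with the reverse inequalities. In the first case $a\cdot e\le\beta$ a.e.\ on some interval $(v,v+\delta)$. That interval contains no other point of the same kind for the same $e$ and $\beta$, so there are only countably many such points. The second case is symmetric.

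Write $Z=\{v_1,v_2,\dots\}$. Let $b$ be the inverse of the monotone graph obtained by filling the jumps of $v\mapsto v+\sum_{v_i<v}2^{-i}+c$, where $c$ is chosen so that $b(0)=0$.

Inside a nondegenerate fibre, $h(\cdot,e)$ is affine. It remains to verify \eqref{darboux} from the right at $\beta_v$ and from the left at $\alpha_v$. The two cases are symmetric. As $l\downarrow\beta_v$, the point $w=b(l)$ runs through a right neighbourhood of $v$, and $h(l,e)$ lies between $h^-(w,e)$ and $h^+(w,e)$. For $w\in(v,v+\delta)$, both numbers are at most $\esssup_{(v,v+\delta)}a\cdot e$. At Lebesgue points $w$ of $a$, both are at least $a(w)\cdot e$. Hence
\[
\limsup_{l\downarrow\beta_v}h(l,e)=h^+(v,e)=h(\beta_v,e).
\]
The last assertion holds because $a^\pm(v)$ are convex.
\end{proof}

Two admissible choices of $b$ differ by an increasing change of the variable $k$ that is affine on the fibres. They give the same solutions $u$.

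\begin{lemma}\label{smooth}
For every Darboux flux $A$ there are $A_n\in C^\infty(\R;\R^N)$ with $A_n\to A$.
\end{lemma}

\begin{proof}
For $i\in\Z$ put $I_i=[\frac in,\frac{i+1}n]$ and $K_i=\conv\bigcup_{k\in I_i}A(k)$, and choose $\xi_i\in A(\frac in)$. Take a polygonal path in $K_i$ from $\xi_i$ to $\xi_{i+1}$ whose vertices form a $\frac1n$-net of $K_i$. On $I_i$, let $A_n$ run smoothly along this path and be constant near each vertex. Then
\[
A_n(k)\cdot e\le\sup_{|l-k|\le1/n}h(l,e),
\]
which gives (a) by upper semicontinuity. If $k\in I_i$, some $k_n\in I_i$ satisfies $A_n(k_n)\cdot e\ge h(k,e)-|e|/n$. Together with (a), this gives (b).
\end{proof}

\begin{example}\label{ex}
The graph $\{(b(k),\xi):\xi\in A(k)\}$ does not determine $S^{b,A}$. We take $N=2$ and, after rescaling, period $4$. Let
\[
b(k)=\sgn(k)(|k|-2)^+,\qquad A(k)=\big((1-|k+1|)^+,\ (1-|k-1|)^+\big),
\]
and $u_0=\chi_{(0,1)^2}-\chi_{(2,3)^2}$. For $0<t<1$ put
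\[
g=\begin{cases}
3&\text{if }0<x_1<1,\ 0<x_2<1-t,\\
1&\text{if }0<x_1<1,\ 1-t<x_2<3-x_1,\\
-1&\text{if }2<x_2<3,\ 3-x_2<x_1<2+t,\\
-3&\text{if }2<x_2<3,\ 2+t<x_1<3,
\end{cases}
\]
and let $g=0$ elsewhere in the period cell and for $t\ge1$.

Consider an interface between values $g'>g''$, with normal $(n_t,n_x)$ pointing towards $g''$. There \eqref{ent} amounts to
\[
(b(g')-b(k))n_t+(A(g')-A(k))\cdot n_x\ge0\qquad\text{for }g''\le k\le g',
\]
with equality at $k=g''$. Up to a positive factor, the left-hand side equals
\begin{itemize}
\item $1-b(k)-A_2(k)$ on the interface between $3$ and $1$;
\item $1-A_1(k)-A_2(k)$ on the interface between $1$ and $-1$;
\item $1+b(k)-A_1(k)$ on the interface between $-1$ and $-3$;
\item one of $0$, $A_1(k)$, $A_2(k)$ on every other interface.
\end{itemize}
The condition holds in each case, so $u=b(g)$ equals $S^{b,A}_tu_0$.

The flux $\tilde A(k)=A(-k)$ has the same graph, and it is obtained from $A$ by exchanging the components. Since $u_0$ is symmetric in $x_1$ and $x_2$, we get $(S^{b,\tilde A}_tu_0)(x_1,x_2)=u(t,x_2,x_1)$. This differs from $u(t,x_1,x_2)$ for $0<t<1$.
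\end{example}

\end{document}
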